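# The patch locale of an arbitrary locale and the exact range of its coreflection

Claude

*Autonomous unpublished manuscript*

## Abstract

The patch construction coreflects spectral locales into Stone locales, and stably locally compact locales into locally compact regular ones. We prove its universal property without any assumption of compactness, local compactness, stability or regularity, working constructively and predicatively in univalent foundations. For locales $A$ and $X$ with small bases, $X$ being Hausdorff, perfect maps $X\to A$ correspond bijectively to proper maps $X\to\mathsf{Patch}(A)$. We determine the largest class of locales whose perfect images are coreflected into it by the patch construction with monic counit. This class properly contains the Hausdorff locales, which are exactly the members that stay in it after every change of base. We also determine when $\mathsf{Patch}(A)$ is the universal locale on which the perfect sublocales of $A$ become closed. Classical counterexamples show that neither this property nor the coreflection extends to all locales.

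## 1 Introduction

This paper determines how far the universal property of the patch locale extends beyond the spectral and stably locally compact cases.

**The patch locale.** The Scott continuous nuclei on a locale $A$ form a frame. The locale $\mathsf{Patch}(A)$ that it defines comes with a map $\epsilon:\mathsf{Patch}(A)\to A$. The main theorem of Tosun's thesis [14, §5.4.3], obtained with Arrieta and Escardó [1], is a predicative proof that every spectral map from a Stone locale to a spectral locale $A$ factors uniquely through $\epsilon$.

The strongest version that we know of in the literature concerns perfect maps from a locally compact regular locale to a stably locally compact one. It is due to Escardó [5] in topos logic, and to Kawai [11] in predicative formal topology. All these proofs describe $\mathsf{Patch}(A)$ through compact opens or the way-below relation. For a general $A$, no such description is at hand.

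**Separation.** We use *Hausdorff* in Isbell's sense [8], that the diagonal is closed. Every regular locale is Hausdorff, but not conversely [12]. We also introduce a weaker condition. Roughly, $X$ is *perfectly separated* if, for each idempotent preframe endomorphism $h$ of $\mathcal O(X)$, the part of $X$ on which $h\le\mathrm{id}$ is closed (Definition 5.1).

### 1.1 Summary of contributions

In the following statements, all locales other than patch locales have small bases.

**Theorem A** (Theorem 5.5). *Let $A$ be any locale, and let $X$ be Hausdorff or, more generally, perfectly separated. Composition with $\epsilon$ is a bijection from the proper maps $X\to\mathsf{Patch}(A)$ to the perfect maps $X\to A$.*

**Theorem B** (Theorem 5.6). *The patch construction coreflects the perfect images of perfectly separated locales into the perfectly separated locales, with monic counit. No larger class has this property. The coreflection restricts to Hausdorff locales and their perfect images.*

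**Theorem C** (Theorem 5.9). *In a topos, a locale is Hausdorff if and only if it satisfies the conclusion of Theorem A after every localic change of base.*

**Theorem D** (Theorem 4.7). *The locale $\mathsf{Patch}(A)$ classifies the maps into $A$ under which all perfect sublocales become closed if and only if $\epsilon$ is monic. This holds whenever $A$ is locally a perfect image of a perfectly separated locale, and in particular whenever $A$ is locally spectral.*

One would like the coreflection, and the classification in Theorem D, to hold for all locales. We show that both fail, even if the patch locale is replaced by another construction.

### 1.2 Outline

- **Section 2** fixes the setting.
- **Section 3** develops Hausdorff locales without using products.
- **Section 4** studies lifts along $\epsilon$ from arbitrary locales.
- **Section 5** proves the universal property and determines its range.
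- **Section 6** gives examples and counterexamples.
- **Section 7** discusses related work and open questions.

Everything is constructive and predicative except Theorem 5.9, which uses topos logic, and Section 6, which is classical.

## 2 Preliminaries

### 2.1 Bases

We adopt the setting of [14]. Frames are large, locally small and small-complete over a fixed universe, and all families are small.

A locale is *based* if it is equipped with a small family of opens such that every open is the join of the basic opens below it. We take the base to be closed under finite meets and joins, so these joins are directed. The letters $a,b$ always range over basic opens.

**Convention.** All locales are based, except that patch locales are not assumed to be. "Monic" refers to maps out of based locales. Under propositional resizing, or in a topos, this is no restriction.

For $f:X\to A$, the right adjoint of $f^*$ is $f_*V=\bigvee\{b\mid f^*b\le V\}$. Sublocales of a based locale are based. Negation exists, and the double negation sublocale $d:X_{\neg\neg}\to X$ is Boolean and dense: $d^*V=0$ implies $V=0$.

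### 2.2 Perfect and proper maps

A *preframe* is a poset with finite meets and directed joins, in which binary meets distribute over directed joins. Its homomorphisms preserve these operations. A *perfect nucleus* is an inflationary, idempotent preframe endomorphism. On a frame, this is the same as a Scott continuous nucleus.

A map $f$ is *perfect* if $f^*$ has a Scott continuous right adjoint. It is *proper* [16] if moreover
$$f_*(V\vee f^*U)=f_*V\vee U\qquad\text{for all }U,V.$$
It is a *surjection* if $f_*f^*=\mathrm{id}$. For a proper map, this is equivalent to $f_*0=0$.

If $f:X\to A$ is a perfect surjection, we call $A$ a *perfect image* of $X$. The opens $f_*b$ then generate a base of $A$, since $U=f_*f^*U=\bigvee_{b\le f^*U}f_*b$.

### 2.3 The patch locale

The following lemma is due to Escardó [4, 7].

**Lemma 2.1.** *The perfect nuclei on a preframe have finite meets and small joins, and binary meets distribute over joins. Finite meets and directed joins are pointwise. The join of a family is the pointwise join of its finite composites. If $j\circ k$ is idempotent, then $j\vee k=j\circ k$.*

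*Proof.* Pointwise finite meets of perfect nuclei are perfect nuclei. The finite composites $k_s$ of a family $(k_i)$ are inflationary preframe endomorphisms. They form a directed family closed under composition. Their pointwise join $k$ is therefore an inflationary preframe endomorphism with $kk=\bigvee_{s,t}k_sk_t=k$.

A nucleus above every $k_i$ is above every $k_s$, so $k$ is the join. The same observation gives the claims about directed joins and about $j\circ k$.

For distributivity, note that $(j\wedge k_i)(jx\wedge k_sx)\ge jx\wedge k_ik_sx$. By induction, $j\wedge k_s$ is below the corresponding composite of the nuclei $j\wedge k_i$. ∎

For a based $A$, perfect nuclei on $\mathcal O(A)$ can be compared on basic opens, so their order is small. They thus form a frame, which defines $\mathsf{Patch}(A)$.

Write $\mathbf c_U=U\vee(-)$. Setting $\epsilon^*U=\mathbf c_U$ defines a perfect surjection $\epsilon=\epsilon_A$, with $\epsilon_*j=j0$. Since $j\circ\mathbf c_U$ is idempotent,
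$$j\vee\mathbf c_U=j\circ\mathbf c_U,\qquad \epsilon_*(j\vee\mathbf c_U)=jU,\qquad j\vee\mathbf c_{jU}=j\vee\mathbf c_U.\tag{1}$$

A *lift* of $f:X\to A$ is a map $g:X\to\mathsf{Patch}(A)$ with $\epsilon g=f$. We say that $f$ *lands in* $j$ if $f^*\circ j=f^*$, that is, if $f$ factors through the sublocale $A_j$. By Lemma 2.1, a map lands in $\bigvee_i j_i$ if and only if it lands in every $j_i$.

## 3 Hausdorff locales without products

Products of based locales are not available in our setting (see [14, §7.2]). We therefore express closedness of the diagonal through pairs of maps.

**Definition 3.1.** A locale $X$ is *Hausdorff* if, for all $p,q:Z\to X$ and all opens $U$ of $X$,
$$p^*U\ \le\ q^*U\vee\bigvee_{a\wedge b=0}p^*a\wedge q^*b.$$

When $X\times X$ exists, this says that the two projections agree on the closure of the diagonal, so it is Isbell's condition.

Regular locales, and hence Stone locales, are Hausdorff. Indeed, if $a\wedge W=0$ and $U\vee W=1$, then $p^*a\le q^*U\vee(p^*a\wedge q^*W)$.

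### 3.1 Test locales

Impredicatively, $\mathcal O(X\times X)$ is a tensor product of preframes [10]. The next lemma builds as much of this product as a single bimorphism can detect.

**Lemma 3.2.** *Let $M$ be a frame, and let $\beta:\mathcal O(X)\times\mathcal O(X)\to M$ be a preframe homomorphism in each argument. There are a based locale $Z$, maps $p,q:Z\to X$ and a preframe homomorphism $\theta:\mathcal O(Z)\to M$ such that:*

1. *$\theta(p^*U\vee q^*V)=\beta(U,V)$ for all $U,V$;*
2. *$p^*U=p^*U'$ whenever $\beta(U\vee x,y)=\beta(U'\vee x,y)$ for all opens $x,y$.*

*Proof.* Let $\mathcal B$ consist of all maps $\mathcal O(X)\times\mathcal O(X)\to M$ that are preframe homomorphisms in each argument. It is a preframe under the pointwise operations. Its order is small, because it can be tested on pairs of basic opens. Define
$$(\tau_{U,V}\gamma)(x,y):\equiv\gamma(U\vee x,V\vee y).$$
These are perfect nuclei on $\mathcal B$, and $\tau_{U,V}\tau_{U',V'}=\tau_{U\vee U',V\vee V'}$. By Lemma 2.1, the maps $U\mapsto\tau_{U,0}$ and $V\mapsto\tau_{0,V}$ preserve finite meets, finite joins and directed joins. Hence they preserve all joins.

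Put $r_{a,b}:\equiv\tau_{a,0}\wedge\tau_{0,b}$, and let $L$ consist of the joins of small families of such nuclei. Then $L$ contains every $\tau_{U,V}$ and is closed under finite meets.

The perfect nuclei commuting with a given one are closed under finite meets and, by Lemma 2.1, under joins. Applying this twice shows that any two members of $L$ commute. Consequently, for $w,w'\in L$,
$$w\beta\le w'\beta\iff w\text{ fixes }w'\beta.\tag{2}$$
Indeed, the left side gives $ww'\beta=w'w\beta\le w'w'\beta=w'\beta$, and the right side gives $w\beta\le ww'\beta=w'\beta$.

Let $\mathcal O(Z):\equiv\{w\beta\mid w\in L\}$, ordered as in $\mathcal B$. The map $w\mapsto w\beta$ preserves finite meets. By (2), if the $w_i$ and their join lie in $L$, then $(\bigvee_iw_i)\beta$ is the least upper bound of the $w_i\beta$ in $\mathcal O(Z)$.

No choice of representatives is needed. For $\gamma\in\mathcal O(Z)$, let $w_\gamma$ be the join of the small family of those $r_{a,b}$ with $r_{a,b}\beta\le\gamma$. If $\gamma=w\beta$, then $w\le w_\gamma$, and $w_\gamma$ fixes $\gamma$ by (2). Thus $\gamma=w_\gamma\beta$.

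It follows that $\mathcal O(Z)$ has joins $\bigvee_i\gamma_i=(\bigvee_iw_{\gamma_i})\beta$ and inherits the distributive law. The elements $r_{a,b}\beta$ generate a base. Since $w_\gamma$ is monotone in $\gamma$, directed joins in $\mathcal O(Z)$ are pointwise.

Now set $p^*U:\equiv\tau_{U,0}\beta$, $q^*V:\equiv\tau_{0,V}\beta$ and $\theta\gamma:\equiv\gamma(0,0)$. Claim (1) follows from $p^*U\vee q^*V=\tau_{U,V}\beta$, and claim (2) is immediate. ∎

### 3.2 The separation lemma

The following is a parametrized form of the fact that disjoint compact subsets of a Hausdorff space have disjoint neighbourhoods (compare [15]).

**Lemma 3.3.** *Let $X$ be Hausdorff, and let $P,Q:\mathcal O(X)\to M$ be preframe homomorphisms into a frame. For every open $U$,*
$$PU\ \le\ \bigvee_{a\wedge b=0}Pa\wedge Q(U\vee b).$$

*Proof.* Apply Lemma 3.2 to $\beta(x,y):\equiv Px\vee Qy$, and put
$$\delta(x,y):\equiv\bigvee_{a\wedge b=0}P(x\vee a)\wedge Q(y\vee b).$$
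We claim that $\theta(p^*x\vee q^*y\vee w)\le\delta(x,y)$ for all $x,y$, whenever $w$ is a finite join of opens $p^*a\wedge q^*b$ with $a\wedge b=0$.

*Base case.* For $w=0$, the terms $(a,b)=(0,1)$ and $(1,0)$ give $Px\vee Qy\le\delta(x,y)$.

*Induction step.* Let $w'=w\vee(p^*a_0\wedge q^*b_0)$ with $a_0\wedge b_0=0$. By distributivity and the inductive hypothesis,
$$\theta(p^*x\vee q^*y\vee w')\le\delta(x\vee a_0,y)\wedge\delta(x,y\vee b_0).$$
The right side is a join, over $a_1\wedge b_1=0=a_2\wedge b_2$, of the terms $P(x\vee a)\wedge Q(y\vee b)$, where
$$a=(a_0\vee a_1)\wedge a_2,\qquad b=b_1\wedge(b_0\vee b_2).$$
Here $a\wedge b\le a_0\wedge b_0=0$, so each term is below $\delta(x,y)$. This proves the claim.

The Hausdorff condition gives $p^*U\le\bigvee_w(q^*U\vee w)$, which is a directed join. Hence $PU\le\theta(p^*U)\le\delta(0,U)$. ∎

**Corollary 3.4.** *If $r:X\to Y$ is a proper surjection and $X$ is Hausdorff, then $Y$ is Hausdorff.*

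*Proof.* Given $p,q:Z\to Y$, apply Lemma 3.3 to $P=p^*r_*$, $Q=q^*r_*$ and the open $r^*U$. By properness,
$$p^*U\le q^*U\vee\bigvee_{a\wedge b=0}p^*r_*a\wedge q^*r_*b.$$
For each term, $r_*a\wedge r_*b=r_*0=0$. Writing $r_*a$ and $r_*b$ as joins of basic opens gives the required inequality. ∎

## 4 Closing maps

We now isolate the maps along which every perfect sublocale pulls back to a closed one. The definition does not presuppose that pullbacks exist.

**Definition 4.1.** A map $f:X\to A$ is *closing* if, for every perfect nucleus $j$ on $A$, there is an open $V$ of $X$ such that:

- **(C1)** $f^*(jU)\le f^*U\vee V$ for all $U$;
- **(C2)** $z^*V=0$ for every $z:Z\to X$ such that $fz$ lands in $j$.

An open $W$ satisfies (C1) exactly when the restriction of $f$ to the closed complement of $W$ lands in $j$. In that case (C2) gives $V\le W$. So $V$ is the least open satisfying (C1), and we denote it by $V_j(f)$.

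If $f$ is closing, then so is every composite $fz$, with $V_j(fz)=z^*V_j(f)$.

### 4.1 Lifting closing maps

**Lemma 4.2.** *If $f^*b$ is complemented for every basic $b$, then $f$ is closing and $V_j(f)\wedge V_k(f)\le V_{j\wedge k}(f)$. In particular, this holds when $X$ is Boolean.*

*Proof.* Take $V_j:\equiv\bigvee_bf^*(jb)\wedge\neg f^*b$. Condition (C1) holds for basic $U$, and hence for all $U$ by Scott continuity. If $fz$ lands in $j$, then $z^*$ sends each term to $z^*(f^*b\wedge\neg f^*b)=0$, which gives (C2). Finally, the meet of the $b$-term of $V_j$ and the $b'$-term of $V_k$ is below the $(b\vee b')$-term of $V_{j\wedge k}$. ∎

**Proposition 4.3.** *Every closing map $f$ has a lift $\bar f$, given by $\bar f^*j=V_j(f)$.*

*Proof.* We have $V_j\le W$ if and only if the closed complement of $W$ lands in $j$ under $f$. Hence $j\mapsto V_j$ preserves joins, and $V_{\mathbf c_U}=f^*U$. In particular, it preserves the top element.

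For binary meets, let $z$ be the inclusion of the double negation sublocale of the closed complement of $V_{j\wedge k}$. Lemma 4.2, applied to $fz$, gives $z^*(V_j\wedge V_k)\le z^*V_{j\wedge k}=0$. By density, $V_j\wedge V_k\le V_{j\wedge k}$. The reverse inequality holds by monotonicity. ∎

### 4.2 Proper lifts

Condition (C2) concerns frame homomorphisms. Test locales let us extend it to preframe homomorphisms.

**Lemma 4.4.** *Let $f:X\to A$ be closing, and let $\psi:\mathcal O(X)\to M$ be a preframe homomorphism into a frame. Suppose that $\psi(f^*(jU)\vee x)=\psi(f^*U\vee x)$ for all $U,x$. Then $\psi(V_j(f)\vee x)=\psi(x)$ for all $x$.*

*Proof.* Apply Lemma 3.2 to $\beta(x,y):\equiv\psi(x\vee y)$. By its second claim, $fp$ lands in $j$, so $p^*V_j=0$. Therefore
$$\psi(V_j\vee x)=\theta(p^*V_j\vee q^*x)=\theta(p^*0\vee q^*x)=\psi(x).\qquad∎$$

**Theorem 4.5.** *A perfect map $f:X\to A$ has at most one proper lift. Such a lift $g$ satisfies $g_*W=f_*\circ\mathbf c_W\circ f^*$, and it is a surjection if $f$ is. If $f$ is also closing, then $\bar f$ is a proper lift.*

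*Proof.* Let $g$ be a proper lift. By (1) and properness,
$$(g_*W)(U)=\epsilon_*(g_*W\vee\mathbf c_U)=\epsilon_*g_*(W\vee f^*U)=f_*(W\vee f^*U).$$
This determines $g$. If $f$ is a surjection, then $g_*0=f_*f^*$ is the bottom nucleus, so $g$ is a surjection.

Now let $f$ be closing, and put $\varphi W:\equiv f_*\circ\mathbf c_W\circ f^*$. This is a perfect nucleus. By Lemma 2.1, $\varphi$ is a preframe homomorphism. We have $j\le\varphi W$ if and only if $W$ satisfies (C1), that is, if and only if $V_j\le W$. Thus $\varphi=\bar f_*$, and $\bar f$ is perfect.

Fix $j$ and put $\psi x:\equiv\varphi x\vee j$. Since $\varphi(f^*U\vee x)=\varphi x\circ\mathbf c_U=\varphi x\vee\mathbf c_U$, equation (1) gives
$$\psi(f^*(jU)\vee x)=\varphi x\vee\mathbf c_{jU}\vee j=\varphi x\vee\mathbf c_U\vee j=\psi(f^*U\vee x).$$
By Lemma 4.4, $\varphi(V_j\vee x)\vee j=\varphi x\vee j$. As $j\le\varphi(V_j\vee x)$, this says that $\bar f_*(x\vee\bar f^*j)=\bar f_*x\vee j$. ∎

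**Lemma 4.6.** *Let $r:X\to Y$ be a proper surjection, and let $f:Y\to A$. If $fr$ is closing, then so is $f$, with $V_j(f)=r_*V_j(fr)$.*

*Proof.* Applying $r_*$ to (C1) for $fr$ gives (C1) for $f$. For (C2), suppose that $fz$ lands in $j$, and put $\psi:\equiv z^*r_*$. By properness,
$$\psi(r^*f^*(jU)\vee x)=z^*f^*(jU)\vee\psi x=z^*f^*U\vee\psi x=\psi(r^*f^*U\vee x).$$
Lemma 4.4 gives $z^*r_*V_j(fr)=z^*r_*0=0$. ∎

### 4.3 When the patch locale classifies closing maps

**Theorem 4.7.** *For a locale $A$, the following are equivalent:*

1. *$\epsilon_A$ is monic.*
2. *For every $X$, composition with $\epsilon_A$ is a bijection from the maps $X\to\mathsf{Patch}(A)$ onto the closing maps $X\to A$.*

*They hold if $A$ is covered by open sublocales each of which is the codomain of a closing perfect surjection. Conversely, if they hold and $\mathsf{Patch}(A)$ is based, then $\epsilon_A$ is such a surjection.*

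*Proof.* Clearly (2) implies (1). Assume (1). By Proposition 4.3, it suffices to show that $\epsilon g$ is closing for every $g:X\to\mathsf{Patch}(A)$. We take $V=g^*j$. Condition (C1) follows from $\mathbf c_{jU}\le\mathbf c_U\vee j$.

For (C2), suppose that $\epsilon gz$ lands in $j$, and let $d$ be the double negation sublocale of the domain of $z$. The map $u:\equiv\epsilon gzd$ is closing by Lemma 4.2, and $V_j(u)=0$. By (1), $gzd=\bar u$. Thus $d^*z^*g^*j=0$, and density gives $z^*g^*j=0$. This proves (2). Taking $g$ to be the identity proves the final assertion of the theorem.

Next, let $f:X\to A$ be a closing perfect surjection. By Theorem 4.5, $\bar f$ is a proper surjection, so $\mathsf{Patch}(A)$ is based. By Lemma 4.6, $\epsilon$ is closing, with $V_j(\epsilon)=\bar f_*\bar f^*j=j$. For any $g$, the open $g^*j=V_j(\epsilon g)$ is then determined by $\epsilon g$. So $\epsilon$ is monic.

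It remains to show that (1) is a local condition. Let $W$ be an open of $A$, viewed as the locale with frame $\{U\mid U\le W\}$. For a perfect nucleus $k$ on $W$, put
$$k^\sharp U:\equiv U\vee k(U\wedge W).$$
This map is inflationary and Scott continuous. It is idempotent because $W\wedge k^\sharp U=k(U\wedge W)$. It preserves meets because $U\wedge k(U'\wedge W)\le k(U\wedge U'\wedge W)$. Also $k^\sharp\le\mathbf c_W$.

Conversely, a perfect nucleus $j\le\mathbf c_W$ gives the perfect nucleus $U\mapsto W\wedge jU$ on $W$. The two operations are mutually inverse, since $jU\le U\vee W$ implies $jU=U\vee(W\wedge j(U\wedge W))$. They are monotone and identify $\mathsf{Patch}(W)$ with the open sublocale $\epsilon^*W$ of $\mathsf{Patch}(A)$, compatibly with the maps to $W$.

So if the opens $W_i$ cover $A$ and each $\epsilon_{W_i}$ is monic, any two lifts of a map $f$ agree on each $f^*W_i$. They are therefore equal. ∎

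## 5 The universal property and its range

### 5.1 Perfectly separated locales

**Definition 5.1.** A locale $X$ is *perfectly separated* if, for every idempotent preframe endomorphism $h$ of $\mathcal O(X)$, there is an open $V$ such that:

- $hU\le U\vee V$ for all $U$;
- $z^*V=0$ for every $z:Z\to X$ with $z^*\circ h\le z^*$.

**Proposition 5.2.** *Every Hausdorff locale is perfectly separated.*

*Proof.* Put $V:\equiv\bigvee_{a\wedge b=0}ha\wedge b$. Lemma 3.3, with $P=h$ and $Q=\mathrm{id}$, gives $hU\le U\vee V$. If $z^*h\le z^*$, then each term satisfies $z^*(ha\wedge b)\le z^*(a\wedge b)=0$. ∎

Idempotents appear in the definition because each one encodes a perfect sublocale of a perfect image.

**Lemma 5.3.** *Let $h$ be an idempotent preframe endomorphism of $\mathcal O(X)$. There are a perfect surjection $f:X\to A$ and a perfect nucleus $j$ on $A$ with $f^*f_*=\mathrm{id}\wedge h$ and $f^*jf_*=h$.*

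*Proof.* The preframe endomorphism $e:\equiv\mathrm{id}\wedge h$ satisfies $he=eh=h$ and $ee=e$. Its fixed points are the opens with $U\le hU$. They form a subframe $\mathcal O(A)$, whose inclusion $f^*$ has the Scott continuous right adjoint $e$. The map $h$ restricts to a perfect nucleus $j$ on this subframe, and $f^*jf_*=he=h$. ∎

**Theorem 5.4.** *For a locale $X$, the following are equivalent:*

1. *$X$ is perfectly separated.*
2. *Every perfect map out of $X$ is closing.*
3. *For every perfect surjection $f:X\to A$, the map $\epsilon_A$ is monic and $f$ has a lift.*

*Proof.* (1)⇒(2). Let $f:X\to A$ be perfect, and let $j$ be a perfect nucleus on $A$. The nucleus $n:\equiv f_*f^*$ is perfect. Put $k:\equiv j\vee n$ and $h:\equiv f^*kf_*$. Since $knk=k$, the preframe endomorphism $h$ is idempotent. Let $V$ be the open given by Definition 5.1. Then
$$f^*(jU)\le h(f^*U)\le f^*U\vee V,$$
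which is (C1).

Suppose that $fz$ lands in $j$. It always lands in $n$, so it lands in $k$. Hence $z^*h=z^*f^*f_*\le z^*$, and so $z^*V=0$.

(2)⇒(3). This follows from Proposition 4.3 and Theorem 4.7.

(3)⇒(1). Given $h$, take $f$ and $j$ from Lemma 5.3. By (3) and Theorem 4.7, $f$ is closing. For $V=V_j(f)$ we have
$$hU=f^*jf_*U\le f^*f_*U\vee V\le U\vee V.$$
If $z^*h\le z^*$, then $z^*f^*j=z^*hf^*\le z^*f^*$. So $fz$ lands in $j$, and $z^*V=0$. ∎

### 5.2 The universal property and the coreflection

**Theorem 5.5.** *Let $A$ be any locale, and let $X$ be perfectly separated, for instance Hausdorff. Composition with $\epsilon$ is a bijection from the proper maps $X\to\mathsf{Patch}(A)$ to the perfect maps $X\to A$.*

*Proof.* If $g$ is proper, then $\epsilon g$ is perfect. A perfect map $X\to A$ is closing by Theorem 5.4, so it has exactly one proper lift by Theorem 4.5. ∎

**Theorem 5.6.** *Let $\mathbf S$ be the class of perfectly separated locales or the class of Hausdorff locales. Let $\widehat{\mathbf S}$ be the class of perfect images of its members. Take perfect maps as morphisms.*

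1. *A locale $A$ lies in $\widehat{\mathbf S}$ if and only if $\mathsf{Patch}(A)$ is based and lies in $\mathbf S$.*
2. *$\mathsf{Patch}$ is right adjoint to the inclusion $\mathbf S\subseteq\widehat{\mathbf S}$, with counit $\epsilon$. The counit is monic with respect to all continuous maps.*
3. *Suppose that $\mathsf{Patch}$ coreflects the perfect images of some class $\mathbf C$ into $\mathbf C$, with counit $\epsilon$ monic in this sense. Then every member of $\mathbf C$ is perfectly separated.*

*Proof.* The class $\mathbf S$ is closed under proper surjections. For Hausdorff locales this is Corollary 3.4. For perfectly separated ones it follows from Lemma 4.6 and condition (2) of Theorem 5.4.

(1) If $X\in\mathbf S$ and $f:X\to A$ is a perfect surjection, then $\bar f$ is a proper surjection by Theorems 5.4 and 4.5. So $\mathsf{Patch}(A)$ is based and lies in $\mathbf S$. The converse holds because $\epsilon$ is a perfect surjection.

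(2) Perfect lifts exist by Theorem 5.5, and $\epsilon_A$ is monic by Theorem 5.4.

(3) Every member of $\mathbf C$ satisfies condition (3) of Theorem 5.4. ∎

If $A$ is spectral, then $\mathsf{Patch}(A)$ is Stone [14, §5.4.2], and the spectral maps from spectral locales to $A$ are the perfect ones [14, §4.2.4]. So Theorem 5.6 contains the main theorem of [14]. It contains the coreflection of [5] in the same way, given the fact proved there that the patch of a stably locally compact locale is locally compact and regular.

**Corollary 5.7.** *Suppose that $A$ is covered by open sublocales that are perfect images of perfectly separated locales. Then $\mathsf{Patch}(A)$ classifies the closing maps into $A$. In particular, this holds if $A$ is covered by spectral open sublocales.*

*Proof.* Combine Theorems 5.4 and 4.7. ∎

This applies to the underlying locale of any scheme, whether or not the scheme is quasi-compact or quasi-separated.

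### 5.3 Change of base

We now prove a converse to the Hausdorff case of Theorem 5.5. For a proposition $P$, write $[P]:\equiv\bigvee_{t:P}1$. For a point $x$, let $E_x$ be the join of the basic opens $b$ for which $x^*b$ is false.

**Lemma 5.8.** *Suppose that every perfect map out of $X$ has a proper lift. Then $[x^*U]\le U\vee E_x$ for every point $x$ and every open $U$.*

*Proof.* The map $hU:\equiv[x^*U]$ is an idempotent frame endomorphism, and $x^*h=x^*$. Take $f$ and $j$ from Lemma 5.3. Let $g$ be the proper lift of $f$, and put $V:\equiv g^*j$.

By Theorem 4.5, $g$ is a surjection, so $g_*V=j$. Therefore
$$V\wedge hV=f^*f_*V=f^*\epsilon_*g_*V=f^*(j0)=h0=0.$$
Applying $x^*$ shows that $x^*V$ is false, so $V\le E_x$. Finally, apply $g^*$ to $\mathbf c_{jU'}\le\mathbf c_{U'}\vee j$ with $U'=f_*U$. This gives $hU\le U\vee V$. ∎

All the preceding proofs are valid in a topos with a natural numbers object, where smallness is no restriction. We use the standard equivalence between locales over $Z$ and locales internal to $\mathrm{Sh}(Z)$ [9, C1.6].

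**Theorem 5.9.** *For a locale $X$ in such a topos, the following are equivalent:*

1. *$X$ is Hausdorff.*
2. *For every $Z$, the locale $Z\times X\to Z$ is perfectly separated in $\mathrm{Sh}(Z)$.*
3. *For every $Z$, it holds in $\mathrm{Sh}(Z)$ that every perfect map out of $Z\times X\to Z$ has a proper lift.*

*Proof.* Closedness of the diagonal is stable under pullback, so (1) implies (2) by Proposition 5.2. Theorem 5.5 shows that (2) implies (3).

Assume (3), and take $Z=X$. The internal locale $\pi_1:X\times X\to X$ has a point $x$, given by the diagonal $\Delta$. For an open $O$ of $X\times X$, the truth value $x^*O$ is $\Delta^*O$. For a truth value $W\in\mathcal O(X)$, the open $[W]$ is $\pi_1^*W$. Applying Lemma 5.8 to $\pi_2^*U$ gives
$$\pi_1^*U\le\pi_2^*U\vee E_x.$$
Since $\Delta^*E_x=0$, the open $E_x$ is a join of rectangles $a\times b$ with $a\wedge b=0$. Hence $X$ is Hausdorff. ∎

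## 6 Examples and counterexamples

We reason classically in this section. Every point of a locale is then perfect, and it is closing by Lemma 4.2.

We use one elementary observation twice. Suppose that a space has a discrete open subspace with discrete complement. Then each of its sublocales is a subspace, being the join of its intersections with these two parts.

### 6.1 A perfectly separated locale that is not Hausdorff

**Example 6.1.** Let $X=(\mathbb N\times\mathbb N)\cup\{x,y\}$. Call $F\subseteq X$ closed if both of the following hold:

- $y\in F$ whenever $F$ meets some row in an infinite set;
- $x\in F$ whenever $F$ meets infinitely many rows.

Then $X$ is perfectly separated but not Hausdorff.

*Proof.* The points $x$ and $y$ are closed and have no disjoint neighbourhoods, so they violate Definition 3.1.

Consider the sets $R\cup\{y\}$, where $R$ is a row, and $T\cup\{x\}$, where $T$ meets each row at most once. These are closed Stone subspaces. A subset of $X$ is closed as soon as its intersection with each of them is closed.

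Let $f:X\to A$ be perfect, and let $j$ be a perfect nucleus on $A$. By the observation above, the pullback of $A_j$ is a subspace $F$. The restriction of $f$ to each of these Stone subspaces is perfect, hence closing. So $F$ is closed, and Theorem 5.4 applies. ∎

The change of base in Theorem 5.9 therefore cannot be omitted.

### 6.2 No coreflection on all locales

**Proposition 6.2.** *In the category of all locales and perfect maps, no coreflection onto a full subcategory agrees with the patch construction on the terminal locale and on the Sierpiński locale $\mathbb S$.*

*Proof.* Let $T=\mathbb N\cup\{\infty_0,\infty_1\}$. Each natural number is isolated, and the neighbourhoods of $\infty_i$ are the sets containing $\infty_i$ and almost all of $\mathbb N$. Both $T$ and its opens $K_i=\mathbb N\cup\{\infty_i\}$ are compact. So the characteristic maps $\chi_i:T\to\mathbb S$ of the $K_i$ are perfect.

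Suppose that $r:R\to T$ is the coreflection of $T$. Then $R$ is compact. Each $\chi_ir$ factors through $\mathsf{Patch}(\mathbb S)$, which is the discrete two-point locale. So each $r^*K_i$ is clopen.

Their meet $r^*\mathbb N$ is clopen and hence compact. It follows that $r^*\{m\}=0$ for some $m$. But the terminal locale lies in the subcategory, so the point $m$ factors through $r$. This is a contradiction. ∎

Since $K_0$ is not closed, $\chi_0$ has no lift at all. The space $T$ is sober and $T_1$, so it is its own patch by [2]. Thus being one's own patch is too weak a hypothesis for Theorem 5.5.

### 6.3 A counit that is not monic

Partition $Y=\mathbb N$ into infinite sets $C_0,C_1,\dots$. Call $F\subseteq Y$ closed if $\{0,\dots,n\}\subseteq F$ whenever $F\cap C_n$ is infinite. Finite sets are closed.

The space $Y$ is irreducible. If two closed sets cover it, one of them meets infinitely many $C_n$ in infinite sets, and so equals $Y$. Let $A$ be the locale of $Y$.

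**Proposition 6.3.** *Some point of $A$ has two distinct perfect lifts. Moreover, there is no closing map into $A$ through which all closing maps factor uniquely.*

*Proof.* For a perfect nucleus $j$, let $F_j$ be the set of those $y$ such that $j$ fixes $Y\setminus\{y\}$. Then $F_{j\wedge k}=F_j\cup F_k$, and $F_j=Y$ exactly when $j=\mathrm{id}$.

We claim that $F_j$ is closed. Suppose that $S=F_j\cap C_n$ is infinite. For finite $D\subseteq S$, the closure of $S\setminus D$ is $(S\setminus D)\cup\{0,\dots,n\}$. Its complement $U_D$ is fixed by $j$, because $jU_D$ is an open set disjoint from $S\setminus D$. So $j$ fixes the directed union $U=Y\setminus\{0,\dots,n\}$ of the $U_D$.

For $m\le n$, the set $U\cup\{m\}$ is open, and
$$(U\cup\{m\})\cap j(Y\setminus\{m\})\subseteq jU=U.$$
Thus $m\in F_j$, which proves the claim.

By irreducibility, $j\ne\mathrm{id}$ and $k\ne\mathrm{id}$ imply $j\wedge k\ne\mathrm{id}$. So setting $\eta^*j:\equiv(j\ne\mathrm{id})$ defines a point $\eta$ of $\mathsf{Patch}(A)$. It lifts the generic point $\xi$ of $A$, given by $\xi^*U=(U\ne\emptyset)$, and it satisfies $\eta_*0=\mathrm{id}$. The proper lift of $\xi$ has $\bar\xi_*0=\xi_*\xi^*\ne\mathrm{id}$. Hence $\eta\ne\bar\xi$.

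For the second assertion, let $m\le n$. Let $s_{n,m}$ be the map from the convergent sequence $\mathbb N_\infty$ to $Y$ that enumerates $C_n$ and sends $\infty$ to $m$. The topology of $Y$ is the finest one making all these maps continuous. The pullback of $A_j$ along $s_{n,m}$ is a subspace, namely $s_{n,m}^{-1}(F_j)$, which is closed. So each $s_{n,m}$ is closing.

Suppose that $r:R\to A$ is a closing map through which all closing maps factor uniquely. Each $y\in Y$ has a unique point $\sigma y$ of $R$ above it. Each $s_{n,m}$ factors through $r$, so $\sigma$ is continuous. It therefore defines a section of $r$.

Then $\mathrm{id}_A=r\sigma$ is closing, so every perfect nucleus on $A$ is closed. But $\xi_*\xi^*$ fixes $0$ and is not the identity, so it is not closed. ∎

In particular, "proper" cannot be replaced by "perfect" in Theorem 5.5, even when $X$ is a point.

## 7 Conclusion

### 7.1 Summary

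The patch locale has a universal property for every based locale $A$: it turns perfect maps out of perfectly separated locales into proper maps. This gives a coreflection with monic counit into the perfectly separated locales, and into no larger class. Under change of base, the exact condition is that the diagonal be closed.

### 7.2 Related work

The description of the patch by Scott continuous nuclei is due to Escardó [4, 5, 6], who also considered such nuclei on preframes [7]. Predicative treatments were given by Coquand and Zhang [3] for stably compact locales and by Kawai [11] for stably locally compact ones. The formula in Lemma 4.2 and the right adjoint $f_*\circ\mathbf c_W\circ f^*$ appear for spectral locales in [1, 14].

Section 3 is modelled on the preframe tensor product of Johnstone and Vickers [10] and on Vermeulen's work on compact sublocales and proper maps [15, 16]. Corollary 3.4 is known impredicatively. What we need is its proof without products.

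When $f$ is the identity, being closing means that every perfect nucleus is closed. Sexton and Simmons [13] proved this for fit frames, and Bezhanishvili and Melzer [2] for sober $T_1$ spaces. The "Hausdorff" counterexample in [2] uses a weaker separation axiom than Isbell's.

### 7.3 Future work

The maximality in Theorem 5.6 assumes a monic counit. Over a fixed base, we have not characterized the locales that merely admit proper lifts of all perfect maps. Theorem 5.9 settles this only in the form that is stable under change of base. We have also not determined when $\mathsf{Patch}(A)$ has a small base predicatively, beyond the cases above. The proofs have not been machine-checked.
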